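\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,hyperref}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\dist}{dist}

\title{\bf The kink and the polaron of polyacetylene as continuum limits of Su--Schrieffer--Heeger ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Su--Schrieffer--Heeger ring dimerizes at half filling and opens a spectral gap
$(-\Delta,\Delta)$. Its defects have been described since 1980 by a continuum Dirac model, whose
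relation to the lattice had not been established rigorously. We establish it for the ground
states of long rings of large stiffness, with any fixed number of extra electrons or holes of
each spin. The energy exceeds that of the dimerized state by $2\Delta/\pi$ per kink and
$2\sqrt2\,\Delta/\pi$ per polaron, up to an error of order $\Delta^3$ times a power of
$\log(1/\Delta)$. On an odd ring the dimerization converges uniformly to a hyperbolic tangent.
One extra electron on an even ring produces the Dashen--Hasslacher--Neveu polaron, and two of
opposite spins produce a pair of widely separated kinks. This answers, for ground states, a
question of Gontier, Kouande and S\'er\'e. The proof rests on a family of sum rules for the square
of the hopping matrix.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

In the model of Su, Schrieffer and Heeger \cite{SSH}, a ring of polyacetylene is a periodic
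Jacobi matrix $T$ with zero diagonal. Its entries $t_n$, the hopping amplitudes between
consecutive atoms, adjust so as to minimize the sum of an elastic energy, of stiffness $\mu$, and
of the occupied eigenvalues of $T$. For an even number of atoms and one electron per atom, Kennedy
and Lieb \cite{KL} proved that the minimizers have period two (see also \cite{LN}, and
\cite{GKS1} for positive temperature). A long ring is then dimerized, $t_n=W\pm(-1)^n\delta$, and
its spectrum has the gap $(-\Delta,\Delta)$ with $\Delta=2\delta$. A ring with an odd number of
atoms, or with extra electrons, has to accommodate defects.

The accepted description of these defects is the continuum model of Takayama, Lin-Liu and Maki
\cite{TLM}. There $T$ is replaced by a Dirac operator whose mass is the local dimerization, and the
energy becomes the static functional of the Gross--Neveu model \cite{GN}, whose critical points are
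known explicitly \cite{DHN,Feinberg}. Two of them underlie the theory of conducting polymers: the
\emph{kink} \cite{TLM}, of energy $2\Delta/\pi$, and the \emph{polaron} \cite{DHN,BK,CB}, of energy
$2\sqrt2\,\Delta/\pi$. In the variable $x=n\delta/W$ their dimerizations, in units of $\delta$, are
\begin{equation}
\label{eq:profiles}
\tanh x\qquad\text{and}\qquad M_{\rm P}(x)=\frac{\cosh\sqrt2\,x}{\sqrt2+\cosh\sqrt2\,x}.
\end{equation}

Much less has been proved on the lattice. Garcia Arroyo and S\'er\'e \cite{GAS} showed that the
minimizers on odd rings converge, after translation and along a subsequence, to a configuration of
the infinite chain that joins the two dimerized states. Gontier, Kouande and S\'er\'e \cite{GKS2}
showed that such critical points approach their limits exponentially fast. Neither result gives the
shape or the energy of the defect. The authors of \cite{GKS2} point out that they know of no
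rigorous result relating the discrete and the continuum models, and they ask for one. Our question
is theirs, posed for ground states: \emph{are the defects of the lattice those of the continuum
model?}

They are when $\mu\to\infty$, the limit in which $\delta$ is exponentially small and the defects
are wide. Proposition~\ref{prop:energy} gives the ground state energy and the levels in the gap for
any fixed doping and spin. Proposition~\ref{prop:shape} gives the uniform convergence of all
minimizers to the profiles \eqref{eq:profiles}, for any fixed number of kinks and for a single
polaron. No symmetry or slow variation of the minimizers is assumed. The proof has three
ingredients.

First, the energy is almost a function of the spectrum. We write the concavity inequality of
\cite{KL} as an identity, an integral of regularized determinants over a spectral parameter $y$,
and evaluate each determinant by a sum rule of the type studied by Killip and Simon
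\cite{KS,DKS}. The spectral functional that emerges is that of the integrable Peierls model of
Brazovskii, Dzyaloshinskii and Krichever \cite{BDK}.

Second, the part of the energy that is not spectral must be shown to be negligible. This is the
main difficulty, because the estimate supplied by concavity alone is larger than the energy of a
defect. We improve it by using the determinant at a small value of $y$ to control the slow
variations of the dimerization. Such determinants were used to control low Sobolev norms for the
Korteweg--de Vries equation in \cite{KVZ}, and to prove the stability of its multisolitons in
\cite{KV}.

Third, the sum rule at a scale $\Delta\ll y\ll1$ bounds the $\phi^4$ energy of the dimerization
with the sharp constant. The profiles \eqref{eq:profiles} then appear as cases of equality.

The model and its bands are introduced in \S\ref{sec:ring}, and the sum rule in
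\S\ref{sec:sumrule}. The energy is determined in \S\ref{sec:energy} and the shape of the minimizers
in \S\ref{sec:shape}. The lowest sectors are compared in \S\ref{sec:compare}.
Appendix~\ref{app} contains two integrals and an inverse spectral construction.

\section{The Peierls ring}
\label{sec:ring}

Let $t=(t_n)$ be a real sequence of period $L$. Let $T$ be the matrix
$(T\psi)_n=t_{n-1}\psi_{n-1}+t_n\psi_{n+1}$, $n\in\mathbb Z/L\mathbb Z$, with eigenvalues
$\lambda_1\le\dots\le\lambda_L$. With $N_\uparrow$ and $N_\downarrow$ electrons of the two spins,
the energy is
\begin{equation}
\label{eq:E}
E(t)=\frac\mu2\sum_{n=1}^L(t_n-1)^2+\sum_{\sigma=\uparrow,\downarrow}\ \sum_{j=1}^{N_\sigma}\lambda_j .
\end{equation}
It tends to $+\infty$ with $|t|$, so it has minimizers. The inner sum is the minimum of
$\Tr(T\Gamma^\sigma)$ over the matrices $0\le\Gamma^\sigma\le1$ of trace $N_\sigma$. Freezing the
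optimal $\Gamma^\sigma$ and varying $t_n$ gives
$t_n=1-\frac2\mu\sum_\sigma\operatorname{Re}\Gamma^\sigma_{n,n+1}$. Since
$|\Gamma^\sigma_{n,n+1}|\le\frac12$, every minimizer satisfies $|t_n-1|\le2/\mu$.

\paragraph{The dimerized state.}
Write $\langle\,\cdot\,\rangle$ for the average over $\phi\in[0,2\pi]$. The infinite chain
$t_n=W\pm(-1)^n\delta$ has the dispersion and the energy per atom
\[
\Omega(\phi)=2\sqrt{\delta^2\cos^2\phi+W^2\sin^2\phi},\qquad
e_0=\tfrac\mu2\big[(W-1)^2+\delta^2\big]-\langle\Omega\rangle .
\]
We fix $0<\delta<W$ by requiring $e_0$ to be stationary:
\begin{equation}
\label{eq:gap}
\Big\langle\frac{\cos^2\phi}{\Omega}\Big\rangle=\frac\mu4,\qquad
\Big\langle\frac{\sin^2\phi}{\Omega}\Big\rangle=\frac{\mu(W-1)}{4W}.
\end{equation}
Subtracting these equations gives one for $r=\delta/W$ alone,
$\mu=2\langle\cos2\phi\,(r^2\cos^2\phi+\sin^2\phi)^{-1/2}\rangle$. Its right side vanishes at $r=1$
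and equals $\frac4\pi\log\frac1r+O(1)$. A solution therefore exists, and for large $\mu$ one has
$\delta\asymp e^{-\pi\mu/4}$ and $1\le W=1+O(\mu^{-1})$. Identity \eqref{eq:KL} below shows that
this is the ground state of \cite{KL} for the infinite chain. We put
\[
\Delta=2\delta,\qquad a=2(W^2+\delta^2),\qquad b=W^2-\delta^2 .
\]

\paragraph{The sectors.}
Let $\iota\in\{0,1\}$ be the parity of $L$, and define
\begin{equation}
\label{eq:KPi}
p_\sigma=\big\lfloor|N_\sigma-\tfrac L2|\big\rfloor,\qquad p=\max_\sigma p_\sigma,\qquad
K=\iota+2\min_\sigma p_\sigma,\qquad \Pi=|p_\uparrow-p_\downarrow| .
\end{equation}
The integers $K$ and $\Pi$ will be the numbers of kinks and of polarons. For $i=1,\dots,p$, let
$k_i\in\{1,2\}$ be the number of spins with $p_\sigma\ge i$.

Throughout, $p$ is fixed, $\mu$ is large and $L\ge\delta^{-3}$. The constants $c,C>0$, and those
implied by $\lesssim$, $\asymp$ and $O$, depend on $p$ only. The symbol $o(1)$ refers to
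$\mu\to\infty$, uniformly in $L$. Any positive power of $\delta$ times any power of $\mu$ is $o(1)$.
For sequences, $\|\cdot\|$ is the $\ell^2$ norm over $L$ consecutive sites. We call $t$
\emph{admissible} if $0<t_n\le3$ for all $n$; minimizers are admissible.

\paragraph{The bands.}
Let $t$ be admissible. Let $T_\theta$ be the Hermitian matrix obtained from $T$ by multiplying each
entry $T_{n,n+1}$ by $e^{\ii\theta/L}$, and let $\lambda_j(\theta)$ be its eigenvalues. We use the
standard Floquet theory \cite[Ch.~7]{Teschl}. One has
\begin{equation}
\label{eq:disc}
\det(z-T_\theta)=\big(\cD(z)-2\cos\theta\big)\prod_{n=1}^Lt_n ,
\end{equation}
where the discriminant $\cD$ is a polynomial of degree $L$ and of the parity of $L$. The range of
$\lambda_j(\theta)$ is the $j$-th \emph{band}. Since $\|\partial_\theta T_\theta\|_\op\le6/L$, each
band has length $O(1/L)$. Let $\nu_j$ be the distribution of $\lambda_j(\theta)$ for $\theta$
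uniform in $[0,2\pi]$, and let $\nu=\sum_j\nu_j$. The reflection $\lambda\mapsto-\lambda$ exchanges
$\nu_j$ and $\nu_{L+1-j}$. Averaging the logarithm of the modulus of \eqref{eq:disc} gives the
Thouless formula: for $w\ge0$,
\begin{equation}
\label{eq:thouless}
\int\log|w-\lambda^2|\,d\nu(\lambda)=\Lambda(w)+\sum_{n=1}^L\log(t_nt_{n+1}),\qquad
\Lambda(w)=2\arccosh\max\big(1,\tfrac12|\cD(\sqrt w)|\big)\ge0 .
\end{equation}

The sum of the $N$ lowest $\lambda_j(\theta)$ varies with $\theta$ by $O(1/L)$, by the twist
argument of \cite{LSM}. Indeed, let $\theta_0$ minimize this periodic function, and let $\Gamma$ be
the optimal density matrix at $\theta_0$. Then $\Tr(T_\theta\Gamma)$ majorizes the sum, is
stationary at $\theta_0$, and has second derivative at most $6/L$ in modulus. We may thus average
\eqref{eq:E} over $\theta$. With $\xi_i\ge0$ the mean of $\nu_{\lceil L/2\rceil+i}$, the symmetry of
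the bands gives
\begin{equation}
\label{eq:Eavg}
E(t)=\frac\mu2\sum_{n=1}^L(t_n-1)^2-\int|\lambda|\,d\nu+\sum_{i=1}^pk_i\xi_i+O(1/L).
\end{equation}

\section{The energy as a sum rule}
\label{sec:sumrule}

In this section $t$ is any admissible configuration. We measure its distance to the dimerized
states by
\[
s_n=t_n+t_{n+1}-2W,\qquad d_n=t_n-t_{n+1},\qquad v_n=d_n^2-\Delta^2,\qquad P=\|s\|^2+\|v\|^2 ,
\]
and we also write $u_n=(t_n+t_{n+1})^2-4W^2=4Ws_n+s_n^2$.

\paragraph{The square of the hopping matrix.}
Extend $T$ periodically to $\ell^2(\mathbb Z)$. Conjugate $T^2$ by $(-1)^{\lfloor n/2\rfloor}$,
which removes the oscillation of the states at the band centre, as in \cite{TLM}. The result is
\[
(X\psi)_n=(t_{n-1}^2+t_n^2)\psi_n-t_nt_{n+1}\psi_{n+2}-t_{n-2}t_{n-1}\psi_{n-2}.
\]
Let $(S\psi)_n=\psi_{n+1}$ and $\nabla=S^2-1$. Both dimerized states give the same operator
$X_0=a-b(S^2+S^{-2})=\Delta^2+b\nabla^*\nabla$. It is translation invariant, with symbol $\Omega^2$
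and spectrum $[\Delta^2,4W^2]$. The symmetric operator $U=X-X_0$ has the entries
\[
U_{n+1,n+1}=\tfrac12(u_n+v_n),\qquad U_{n,n+2}=-\beta_n,\qquad
\beta_n=t_nt_{n+1}-b=\tfrac14(u_n-v_n).
\]
For operators of period $L$, let $\tau(A)=\sum_{n=1}^LA_{nn}$ and $\|A\|_\HS^2=\tau(A^*A)$. This is
the average of the traces of the Floquet fibres, and $\tau(f(X))=\int f(\lambda^2)\,d\nu$. Since
$|u_n|\asymp|s_n|$, we have $\|U\|_\HS^2\asymp P$.

For $y>0$ define $\zeta\in(0,1)$ by $y^2+a=b(\zeta+\zeta^{-1})$. The resolvent
$R_y=(X_0+y^2)^{-1}$ connects only sites of equal parity, and
\[
R_y(n,n+2j)=\frac{\zeta^{|j|}}{\gamma},\qquad
\gamma=b(\zeta^{-1}-\zeta)=\sqrt{(y^2+\Delta^2)(y^2+4W^2)} .
\]
For $\delta\le y\le1$ one has $\gamma\asymp1-\zeta\asymp y$ and $\zeta\asymp1$.

\paragraph{The Kennedy--Lieb identity.}
With $B_y=R_y^{1/2}UR_y^{1/2}$, define
\[
\alpha_y=\tau(R_yU)-\tau\log(X+y^2)+\tau\log(X_0+y^2)=\tau\big(B_y-\log(1+B_y)\big).
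\]
From $x-\log(1+x)\ge x^2/(2+2|x|)$ we get
\begin{equation}
\label{eq:alphalow}
\alpha_y\ge\frac{\|B_y\|_\HS^2}{2(1+\|B_y\|_\op)},\qquad\text{in particular}\qquad
\alpha_y\gtrsim P\quad\text{for }1\le y\le2 .
\end{equation}
The representation $\sqrt x=\frac1\pi\int_0^\infty\log(1+x/y^2)\,dy$ gives
\[
\int|\lambda|\,d\nu=\tau\sqrt X=L\langle\Omega\rangle+\tfrac12\tau(X_0^{-1/2}U)
-\frac1\pi\int_0^\infty\alpha_y\,dy .
\]
The linear term is
$\frac12\langle\sin^2\phi/\Omega\rangle\sum u_n+\frac12\langle\cos^2\phi/\Omega\rangle\sum v_n$,
which by \eqref{eq:gap} equals $\frac\mu8\sum[(1-W^{-1})u_n+v_n]$. The elastic energy exceeds its
dimerized value by $\frac\mu8\sum[4(W-1)s_n+s_n^2+v_n]$. The difference of these two sums is
$\frac\mu{8W}\|s\|^2$, so \eqref{eq:Eavg} becomes
\begin{equation}
\label{eq:KL}
E(t)-Le_0=\frac\mu{8W}\|s\|^2+\frac1\pi\int_0^\infty\alpha_y\,dy+\sum_{i=1}^pk_i\xi_i+O(1/L).
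\end{equation}
The three main terms on the right are nonnegative.

\paragraph{The sum rule.}
Let $\rho(w)=|(w-\Delta^2)(w-4W^2)|^{1/2}$. On $[\Delta^2,4W^2]$ define the positive measure
\[
d\omega_y(w)=\frac{\rho(w)\,dw}{\pi\gamma\,(w+y^2)} .
\]
Let $h_y$ vanish on this interval, and elsewhere on $[0,\infty)$ let
\[
h_y(w)=\frac1\gamma\int_w^{\Delta^2}\frac{\rho(w')\,dw'}{w'+y^2}\quad(w<\Delta^2),\qquad
h_y(w)=\frac1\gamma\int_{4W^2}^w\frac{\rho(w')\,dw'}{w'+y^2}\quad(w>4W^2).
\]
Appendix~\ref{app:pot} shows that $\omega_y$ has mass $2b\zeta/\gamma$ and that, for $w\ge0$,
\begin{equation}
\label{eq:pot}
\frac{w-a}\gamma-\log(w+y^2)+\log\frac b\zeta=\int\log\frac{|w-w'|}b\,d\omega_y(w')+h_y(w).
\end{equation}
Put $w=\lambda^2$ and integrate against $\nu$. We have $\tau\log(X_0+y^2)=L\log(b/\zeta)$ and
$\gamma\,\tau(R_yU)=\tau(X-a)-2\zeta\sum\beta_n$, so the left side gives
$\alpha_y+(2\zeta/\gamma)\sum\beta_n$. The right side is evaluated by \eqref{eq:thouless}. Hence
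\begin{equation}
\label{eq:sumrule}
\alpha_y+\frac\zeta\gamma\,\Theta=\int\Lambda\,d\omega_y+\int h_y(\lambda^2)\,d\nu,\qquad
\Theta=2\sum_{n=1}^L\Big[\beta_n-b\log\Big(1+\frac{\beta_n}b\Big)\Big]\ge0 .
\end{equation}
Both terms on the right of the sum rule are nonnegative and depend only on the discriminant. For
later use, \eqref{eq:gap} gives
\begin{equation}
\label{eq:mass}
\frac1\pi\int_0^\infty\frac\zeta\gamma\,dy=\frac12\Big\langle\frac{\cos2\phi}\Omega\Big\rangle=\frac\mu{8W}.
\end{equation}

\paragraph{The central bands.}
Let $J$ be the set of indices of the $2p+\iota$ central bands. We isolate their contribution from
inside the gap:
\begin{equation}
\label{eq:N}
\alpha_y+\frac\zeta\gamma\,\Theta=\sum_{j\in J}\int_{|\lambda|<\Delta}h_y(\lambda^2)\,d\nu_j+\cN_y,
\qquad \cN_y\ge0 .
\end{equation}
For $1\le y\le2$ and $|\lambda|<\Delta$ we have $h_y(\lambda^2)\lesssim\delta^3$. With
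\eqref{eq:alphalow} this gives
\begin{equation}
\label{eq:PN}
P\lesssim\cN_y+\delta^3\qquad(1\le y\le2).
\end{equation}
By Appendix~\ref{app:g}, for $|\lambda|\le\Delta$,
\begin{equation}
\label{eq:g}
\frac1\pi\int_0^\infty h_y(\lambda^2)\,dy=g(\lambda)+O(\mu\delta^3),\qquad
g(\lambda)=\frac2\pi\int_{|\lambda|}^\Delta\arccos\frac z\Delta\,dz .
\end{equation}
Extend $g$ by zero. It is $1$-Lipschitz, so $\int g\,d\nu_j$ is within $O(1/L)$ of the value of $g$
at any point of the band. Now insert \eqref{eq:N} in \eqref{eq:KL}, and use \eqref{eq:mass},
$g(0)=2\Delta/\pi$ and $1/L\le\delta^3$. With $f_k(\xi)=2g(\xi)+k\xi$, we obtain
\begin{equation}
\label{eq:master}
E(t)-Le_0=\frac{2\Delta}\pi\,\iota+\sum_{i=1}^pf_{k_i}(\xi_i)
+\frac1\pi\int_0^\infty\cN_y\,dy+\frac\mu{8W}\big(\|s\|^2-\Theta\big)+O(\mu\delta^3).
\end{equation}

On $[0,\Delta)$ one has $f_k'=k-\frac4\pi\arccos(\xi/\Delta)$ and $f_k''\ge4/(\pi\Delta)$, and
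beyond $\Delta$ the function $f_k$ increases. Thus $f_{k_i}$ is minimal on $[0,\infty)$ at
\[
\xi_i^*=\Delta\cos\frac{\pi k_i}4\in\Big\{0,\frac\Delta{\sqrt2}\Big\},\qquad
f_{k_i}(\xi_i^*)=\frac{4\Delta}\pi\sin\frac{\pi k_i}4 .
\]
These are the levels and masses of \cite{DHN}. By \eqref{eq:KPi}, the first two terms of
\eqref{eq:master} have the minimum
\[
E_*=\frac{2\Delta}\pi\,K+\frac{2\sqrt2\,\Delta}\pi\,\Pi .
\]

\section{The ground state energy}
\label{sec:energy}

Two things remain to be shown: that $\cN_y$ can be made negligible, and that nothing is gained from
the term $\|s\|^2-\Theta$, which has no sign. They lead to the following result.

\begin{proposition}
\label{prop:energy}
For every $p$ there is $\mu_0$ such that, for $\mu\ge\mu_0$ and $L\ge\delta^{-3}$,
\[
\min E=Le_0+\frac{2\Delta}\pi\,K+\frac{2\sqrt2\,\Delta}\pi\,\Pi+O(\mu^{18}\delta^3).
\]
At every minimizer, up to errors $O(\mu^9\delta^2)$, the matrix $T$ has $K$ eigenvalues at $0$, it
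has $\Pi$ eigenvalues at each of $\pm\Delta/\sqrt2$, and its other eigenvalues lie outside
$(-\Delta,\Delta)$.
\end{proposition}

\paragraph{A trial discriminant.}
We specify a trial ring through its discriminant, a polynomial of Bernstein--Szeg\H{o} type. Write
$z^2=a-b(\chi+\chi^{-1})$ with $|\chi|\le1$. The interval $\Delta\le z\le2W$ corresponds to
$\chi=e^{\ii\phi}$, $0\le\phi\le\pi$. For $0\le z\le\frac34\Delta$ the variable $\chi$ is real, with
$1-\chi\asymp\delta$ and $d\chi/d(z^2)\asymp\delta^{-1}$. Let $\chi_0=(W-\delta)/(W+\delta)$ be its
value at $z=0$, and $\chi_i$ its value at $z_i=\xi_i^*+3i\delta^3$. Define
\[
F(\chi)=\frac{1+\delta^8}{[(W+\delta)(1-\chi_0\chi)]^{\iota}}\ \prod_{i=1}^p\frac{\chi-\chi_i}{1-\chi_i\chi}.
\]
On the unit circle $z=(W+\delta)|1-\chi_0\chi|$, so that $z^\iota|F|=1+\delta^8$ there. The function
$F$ is analytic and $O(\delta^{-1})$ in a disc $|\chi|\le1+c\delta$. Let $\tilde F$ be its Taylor
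polynomial of degree $L'=\lfloor L/2\rfloor$. By the Cauchy estimates, the moduli of the
coefficients of $\tilde F$ have sum $O(\delta^{-2})$, and
$|F-\tilde F|\lesssim\delta^{-2}e^{-c\delta L}$ on the closed unit disc. Set
\begin{equation}
\label{eq:trial}
\cD(z)=\pm z^\iota\big[\chi^{-L'}\tilde F(\chi)+\chi^{L'}\tilde F(\chi^{-1})\big].
\end{equation}
The bracket is a polynomial of degree $L'$ in $\chi+\chi^{-1}$. Hence $\cD$ is a polynomial in $z$
of degree $L$ and of the parity of $L$. We choose the sign so that its leading coefficient is
positive.

On $[\Delta,2W]$ we have $\cD=\pm2z^\iota\operatorname{Re}[e^{-\ii L'\phi}\tilde F(e^{\ii\phi})]$
with $1<z^\iota|\tilde F|<1+2\delta^8$. By Rouch\'e's theorem $\tilde F$ has $p$ zeros in the disc.
The argument of $e^{-\ii L'\phi}\tilde F(e^{\ii\phi})$ therefore starts at a multiple of $\pi$ and
changes by $-(L'-p)\pi$ on $[0,\pi]$. So there are $L'-p+1$ points of $[\Delta,2W]$, including both
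ends, at which $|\cD|>2$ with alternating signs. Moreover $|\cD|\le2+4\delta^8$ on the whole
interval.

At the points $z=z_i\pm\delta^3$ all the distances $|\chi-\chi_j|$, $j\ge1$, exceed $c\delta^5$.
Thus $|F|\gtrsim\delta^{4p}$ at these points, with opposite signs on the two sides of $z_i$. The
first term of \eqref{eq:trial} has modulus at least $c\delta^{4p+3}e^{c\delta L}$ there, and the
second is $O(\delta^{-2})$. So $\cD$ too takes opposite signs, with $|\cD|>2$.

Add the mirror images of these intervals and, for odd $L$, the interval between the innermost pair
of points. We have found $2(L'-p)+2p+\iota=L$ disjoint open intervals at whose two ends $\cD$ has
opposite signs and modulus larger than $2$. Each contains one zero of $\cD$, and all the critical
values of $\cD$ have modulus larger than $2$.

\paragraph{The upper bound.}
By Appendix~\ref{app:inverse}, $\cD$ is the discriminant of a ring with $t_n>0$. Each of the $L$
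intervals contains one of its bands. The spectrum lies in $[-2W,2W]$, so $t_n\le2W$ and the ring is
admissible. The central bands lie in the gap, with $\xi_i=\xi_i^*+O(\delta^3)$. The others lie in
$\pm[\Delta,2W]$, and $\Lambda\lesssim\delta^4$ on $[\Delta^2,4W^2]$. Therefore
$\cN_y=\int\Lambda\,d\omega_y\lesssim\delta^4\zeta/\gamma$. It follows from \eqref{eq:mass} that
$\int\cN_y\,dy\lesssim\mu\delta^4$, and from \eqref{eq:PN} that $P\lesssim\delta^3$. As
$\Theta\ge0$, formula \eqref{eq:master} gives
\begin{equation}
\label{eq:upper}
\min E\le Le_0+E_*+C\mu\delta^3 .
\end{equation}

From now on $t$ is a minimizer. By \eqref{eq:upper}, \eqref{eq:KL} and \eqref{eq:alphalow},
\begin{equation}
\label{eq:apriori}
\int_0^\infty\alpha_y\,dy\lesssim\delta,\qquad P\lesssim\delta .
\end{equation}

\paragraph{The size of the dimerization.}
Let $\eta=\delta+P^{1/3}$. From $d+Sd=s-Ss$ we get $\|Sv-v\|\le4\|d\|_\infty\|s\|$. Also
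$\|v\|_\infty^2\le\|v\|^2/L+2\|v\|\,\|Sv-v\|$. Together these give
$\|d\|_\infty^4\lesssim\delta^4+\delta P+\|d\|_\infty P$, whence
\begin{equation}
\label{eq:sup}
\|d\|_\infty\lesssim\eta,\qquad \|Sv-v\|\lesssim\eta P^{1/2}.
\end{equation}

\paragraph{The determinant at the scale $y$.}
Let $\eta\le y\le1$. Introduce the averaging operator $G$ and the quantity $Q_y$,
\[
(Gf)_n=\frac{1-\zeta^2}{1+\zeta^2}\sum_{j\in\mathbb Z}\zeta^{2|j|}f_{n+2j},\qquad
Q_y=\|v\|^2+W^2\|G\nabla d\|^2 .
\]
The symbol of $G$ is $(1-\zeta^2)^2/[(1-\zeta^2)^2+4\zeta^2\sin^2\phi]$. Consequently $0\le G\le1$,
$\|G\nabla f\|\lesssim y\|f\|$ and $\|f-Gf\|\lesssim y^{-1}\|\nabla f\|$. We claim that
\begin{equation}
\label{eq:key}
Q_y^{1/2}\le\Big[\frac{2\gamma^3}{y^2+a}\big(1+CP^{1/2}y^{-3/2}\big)\,\alpha_y\Big]^{1/2}
+C\Big(y+\frac\eta y\Big)P^{1/2}.
\end{equation}

We first bound $\|B_y\|_\op$. As quadratic forms, $\pm U\le\mathsf w$, where $\mathsf w$ is
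multiplication by $\mathsf w_n=|U_{nn}|+|\beta_n|+|\beta_{n-2}|$ and
$\|\mathsf w\|\lesssim P^{1/2}$. The Schur test, followed by the Cauchy--Schwarz inequality on
blocks of length about $1/y$, gives
\begin{equation}
\label{eq:Bop}
\|B_y\|_\op\le\|\mathsf w^{1/2}R_y\mathsf w^{1/2}\|_\op\le\sup_n(R_y\mathsf w)_n\lesssim P^{1/2}y^{-3/2}.
\end{equation}

Next, write $U=V+\nabla^*\beta\nabla$ with $V_n=U_{nn}-\beta_n-\beta_{n-2}$. Because
$\|\nabla R_y^{1/2}\|_\op^2\le1/b$, the second term contributes $O(P^{1/2})$ to $\|B_y\|_\HS$. For
the first term,
\[
\|R_y^{1/2}VR_y^{1/2}\|_\HS^2=\frac1{\gamma^2}\sum_{n=1}^L\sum_{j\in\mathbb Z}\zeta^{2|j|}V_nV_{n+2j}
=\frac{y^2+a}{\gamma^3}\sum_{n=1}^LV_n(GV)_n\ge\frac{y^2+a}{\gamma^3}\,\|GV\|^2 .
\]
By \eqref{eq:alphalow} and \eqref{eq:Bop}, the norm $\|GV\|$ is thus bounded by the right side of
\eqref{eq:key}.

It remains to compare $\|GV\|$ with $Q_y^{1/2}$. We have
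$V_n=t_n(t_n-t_{n+1})+t_{n-1}(t_{n-1}-t_{n-2})-\Delta^2$, which is the lattice Miura formula
\[
S^2V=\tfrac12(v+S^2v)+\nabla\big(Wd+\tfrac12sd\big).
\]
Put $f=GS^2V$ and $\varrho=(y+\eta/y)P^{1/2}$. By \eqref{eq:sup} and the bounds on $G$, we have
$\|f-v-WG\nabla d\|\lesssim\varrho$. Furthermore $(1+S)G\nabla d=G\nabla(s-Ss)$ and $Sv-v$ both have
norm $O(\varrho)$. Hence
\[
\big\|\tfrac12(1+S)f-v\big\|\lesssim\varrho,\qquad
\big\|\tfrac12(1-S)f-WG\nabla d\big\|\lesssim\varrho .
\]
The parallelogram law gives $\|f\|^2=\|\frac12(1+S)f\|^2+\|\frac12(1-S)f\|^2$. So
$Q_y^{1/2}\le\|GV\|+C\varrho$, and \eqref{eq:key} follows.

\paragraph{The lower bound.}
By \eqref{eq:apriori}, $\eta\lesssim\delta^{1/3}$, and there is $y\in[\mu^2\eta,2\mu^2\eta]$ with
$\alpha_y\lesssim\delta/y$. For this $y$, inequality \eqref{eq:key} gives
\begin{equation}
\label{eq:v}
\|v\|\lesssim\mu^2\eta\,\delta^{1/2}+\mu^{-2}P^{1/2}.
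\end{equation}
Since $\beta_n=Ws_n+\frac14(s_n^2-v_n)$ is $O(P^{1/2})$, we have
$\Theta=\|\beta\|^2/b+O(P^{3/2})$ and $\|\beta\|\le W\|s\|+\frac14(\|v\|+P)$. As
$W^2/b=1+O(\delta^2)$, the term $\|s\|^2$ cancels to leading order, and \eqref{eq:v} gives
\begin{align*}
\mu\big(\Theta-\|s\|^2\big)&\le C\mu\big(\delta^2P+P^{3/2}+P^{1/2}\|v\|\big)\\
&\le C\big(\mu^{-1}P+\mu^3\delta^{3/2}P^{1/2}+\mu^3\delta^{1/2}P^{5/6}\big).
\end{align*}
By Young's inequality, for any fixed $\epsilon>0$ and large $\mu$, this is at most
$\epsilon P+C_\epsilon\mu^{18}\delta^3$. Integrating \eqref{eq:PN} over $[1,2]$ and taking
$\epsilon$ small, we can absorb $\epsilon P$ in half of the integral of $\cN_y$. Then
\eqref{eq:master} becomes
\[
E(t)-Le_0\ge E_*+\sum_{i=1}^p\big[f_{k_i}(\xi_i)-f_{k_i}(\xi_i^*)\big]
+\frac1{2\pi}\int_0^\infty\cN_y\,dy-C\mu^{18}\delta^3 .
\]
Comparison with \eqref{eq:upper} gives the asymptotics of $\min E$. Using the convexity of $f_k$ and
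\eqref{eq:PN}, it also gives
\begin{equation}
\label{eq:small}
|\xi_i-\xi_i^*|\lesssim\mu^9\delta^2,\qquad P+\int_0^\infty\cN_y\,dy\lesssim\mu^{18}\delta^3 .
\end{equation}
The first bound locates the $2p+\iota=K+2\Pi$ central eigenvalues, the bands having length
$O(\delta^3)$. For $j\notin J$, the second bound and \eqref{eq:g} give
$g(\lambda_j)\lesssim\mu^{18}\delta^3$. Since
$g(\lambda)\gtrsim\delta^{-1/2}(\Delta-|\lambda|)^{3/2}$ in the gap, we find
$\Delta-|\lambda_j|\le C\mu^{12}\delta^{7/3}$. The proof of Proposition~\ref{prop:energy} is
complete.

\section{The continuum limit of the minimizers}
\label{sec:shape}

We place the site $n$ at $x_n=n\delta/W$, so that the ring has length $\ell=L\delta/W\to\infty$.

\begin{proposition}
\label{prop:shape}
Let $\mu\to\infty$ with $p$ fixed. The following statements hold uniformly in $L\ge\delta^{-3}$, in
the minimizer $t$ and in the site $n$.

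\noindent{\rm(a)} If $\Pi=0$, there is an $\ell$-periodic set $Z\subset\mathbb R$ with $K$ points
per period, whose mutual distances tend to infinity, such that
\[
t_n=W+(-1)^n\,\delta\,\big[\varsigma(x_n)\tanh\dist(x_n,Z)+o(1)\big].
\]
Here $\varsigma:\mathbb R\to\{\pm1\}$ changes sign exactly on $Z$, and the hyperbolic tangent is
read as $1$ if $K=0$.

\noindent{\rm(b)} If $K=0$ and $\Pi=1$, there are a point $\bar x$ and a sign such that, for
$|x_n-\bar x|\le\ell/2$,
\[
t_n=W\pm(-1)^n\,\delta\,\big[M_{\rm P}(x_n-\bar x)+o(1)\big].
\]
\end{proposition}

It suffices to prove these statements along a subsequence of an arbitrary sequence of minimizers
with $\mu\to\infty$. We begin with a bound valid in every sector.

\paragraph{A sharp $\phi^4$ bound.}
By \eqref{eq:small}, $P^{1/2}\lesssim\mu^9\delta^{3/2}$ and $\eta\lesssim\mu^6\delta$, and there is
$y\in[\delta^{1/2},2\delta^{1/2}]$ with $y^3\cN_y=o(\delta^3)$. For this $y$ and $|\lambda|<\Delta$,
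\[
y^3h_y(\lambda^2)=\tfrac23(\Delta^2-\lambda^2)^{3/2}\,(1+o(1)),\qquad
\frac{2\gamma^3}{y^2+a}=8Wy^3\,(1+o(1)).
\]
The positions of the central bands are known, so \eqref{eq:N} gives
$y^3\alpha_y\le\frac23\Delta^3(K+\Pi/\sqrt2+o(1))$. In \eqref{eq:key} we have
$P^{1/2}y^{-3/2}=o(1)$, and the last term is $O(\mu^{15}\delta^2)=o(\delta^{3/2})$. Therefore
\begin{equation}
\label{eq:Q}
Q_y\le\tfrac{16}3W\Delta^3\big(K+\Pi/\sqrt2+o(1)\big).
\end{equation}

Let $m_n=(-1)^nd_n/\Delta$, and let $M$ be the piecewise linear function with
$M(x_n)=\frac12(G(m+Sm))_n$. It satisfies $M(x+\ell)=(-1)^LM(x)$. From $d+Sd=s-Ss$ we get
$\|Sm-m\|\lesssim\mu^9\delta^{1/2}$, hence $|m_{n+j}-m_n|\lesssim\mu^9\delta^{1/2}|j|^{1/2}$. Since
$G$ averages over distances of order $1/y$,
\[
\sup_n|M(x_n)-m_n|\lesssim\mu^9\delta^{1/4},\qquad \sum_{n=1}^L|M(x_n)-m_n|^2\lesssim\mu^{18}.
\]
As $t_n=W+\frac12(s_n+d_n)$ and $\|s\|=o(\delta)$, the first estimate shows that
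\begin{equation}
\label{eq:tM}
t_n=W+(-1)^n\,\delta\,\big[M(x_n)+o(1)\big].
\end{equation}
Let $\hat m$ be the step function equal to $m_n$ on $[x_n,x_{n+1})$. The second estimate and
$\|m\|_\infty\lesssim\mu^6$ give $\|M^2-\hat m^2\|_{L^2(0,\ell)}\lesssim\mu^{15}\delta^{1/2}$. Using
$M(x_{n+1})-M(x_n)=(-1)^n(G\nabla d)_n/(2\Delta)$, we have exactly
\[
\int_0^\ell(\hat m^2-1)^2\,dx=\frac{\|v\|^2}{2W\Delta^3},\qquad
\int_0^\ell M'^2\,dx=\frac{W^2\|G\nabla d\|^2}{2W\Delta^3}.
\]
Thus \eqref{eq:Q} becomes
\begin{equation}
\label{eq:I}
I:=\int_0^\ell\big[M'^2+(M^2-1)^2\big]\,dx\le\frac83\Big(K+\frac\Pi{\sqrt2}\Big)+o(1).
\end{equation}
In particular the functions $M$ are uniformly bounded and uniformly H\"older continuous.

\paragraph{Counting the kinks.}
Suppose that $\Pi=0$. If $K=0$, then $I=o(1)$ and $|M|\to1$ uniformly, so assume $K\ge1$. Fix
$0<\epsilon<\frac12$. Call a \emph{wall} a component of $\{|M|<1-\epsilon\}$ at whose two ends $M$
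has opposite signs. On a wall, the completion of the square of \cite{Bog} reads
\begin{equation}
\label{eq:bog}
\int\big[M'^2+(M^2-1)^2\big]\ge\int\big[M'\mp(1-M^2)\big]^2+\frac83-4\epsilon^2 ,
\end{equation}
with the upper sign if $M$ is negative at the left end. So there is a finite number $K'$ of walls
per period. We show that $K'\ge K$ for large $\mu$.

Choose periodically a zero of $M$ in each wall, and let $Z$ be the set of these zeros. Let
$\varsigma=\pm1$ change sign exactly on $Z$ and agree with the sign of $M$ wherever
$|M|\ge1-\epsilon$. Then $\varsigma M\ge\frac12$ outside a set of measure at most $I/\epsilon^2$ per
period. Also
\[
\log\frac{t_n}{t_{n+1}}=\frac{2\delta}W\big[(-1)^nM(x_n)+o(1)\big].
\]
Consider sites $n<n'$ of equal parity in one component of $\mathbb R\setminus Z$, or within two
sites of it, and let $\varsigma$ denote the sign on that component. Summing the last formula gives
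\begin{equation}
\label{eq:decay}
\Big(\frac{t_n}{t_{n+1}}\,\frac{t_{n+2}}{t_{n+3}}\cdots\frac{t_{n'-2}}{t_{n'-1}}\Big)^{-(-1)^n\varsigma}
\le C_\epsilon\,e^{-c\delta(n'-n)} .
\end{equation}

For each point of $Z$, mark the last site $n$ before it with $(-1)^n\varsigma(x_n)=1$, where
$\varsigma$ has its value on the left of that point. This marks at most $K'$ sites of the ring,
because $\varsigma(x+\ell)=(-1)^L\varsigma(x)$. Let $\psi$ be a vector on the ring that vanishes at
the marked sites. We recover it from $T\psi$ by iterating
\[
t_n\psi_n+t_{n+1}\psi_{n+2}=(T\psi)_{n+1}.
\]
To reach a site with $(-1)^n\varsigma(x_n)=-1$, iterate forwards from the marked site at the left
end of its component. To reach a site with $(-1)^n\varsigma(x_n)=1$, iterate backwards from the
marked site at the right end. In both cases the marked site has the parity of $n$. If $Z$ is empty,
iterate from $\mp\infty$. By \eqref{eq:decay},
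\[
|\psi_n|\le C_\epsilon\sum_{j\in\mathbb Z}e^{-c\delta|j|}\,|(T\psi)_{n+j}|,\qquad\text{so that}\qquad
\delta\|\psi\|\le C'_\epsilon\|T\psi\| .
\]
By the min--max principle, $T$ has at most $K'$ eigenvalues of modulus less than
$\delta/C'_\epsilon$. Proposition~\ref{prop:energy} provides $K$ eigenvalues that are $o(\delta)$.
Hence $K'\ge K$ for large $\mu$.

\paragraph{The shape of the kinks.}
For small $\epsilon$ and large $\mu$, \eqref{eq:I} and \eqref{eq:bog} now force $K'=K$. Let
$\epsilon$ tend to zero slowly enough along the sequence for this to remain true. Then
$M'\mp(1-M^2)$ tends to zero in $L^2$ on each wall. By Gronwall's lemma, for $z\in Z$ and any $R$,
the difference $M(z+x)\mp\tanh x$ tends to zero uniformly on the part of the wall where
$|x|\le R$. Since $|M|\to1$ at the ends of the wall, these ends recede to infinity. The points of
$Z$ therefore separate.

By lower semicontinuity, the intervals of radius $R$ about the points of $Z$ carry all of $I$,
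except for an amount that is small when $R$ and then $\mu$ are large. The integrand of $I$ is at
least $2|(M-\frac13M^3)'|$. So $M-\frac13M^3$ varies little on each remaining arc, and by
continuity $M$ stays close there to the value $\pm1$ that it nearly has at the ends. With
\eqref{eq:tM}, this proves (a).

\paragraph{The level of the polaron.}
Let now $K=0$ and $\Pi=1$, so that $L$ is even and $M$ is $\ell$-periodic. Put $\kappa=1/\sqrt2$ and
$\cV=M^2-1+M'$. By periodicity and \eqref{eq:I},
\[
\int_0^\ell\cV^2\,dx=I\le\tfrac{16}3\kappa^3+o(1).
\]
Let $\psi$ be an eigenvector of $T$ with eigenvalue $\lambda=\Delta/\sqrt2+o(\delta)$. It has equal
norms on the even and on the odd sites, so
\[
\sum_{n\text{ even}}\big(t_{n+1}|\psi_{n+2}|-t_n|\psi_n|\big)^2\le\lambda^2\sum_{n\text{ even}}|\psi_n|^2 .
\]
Let $f$ interpolate $|\psi_n|$ linearly between the even sites, with $\psi$ normalized by
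$\int_0^\ell f^2=1$. The bracket on the left equals $\Delta[(t_{n+1}/W)f'-m_nf(x_n)]$, where $f'$ is
the slope on $(x_n,x_{n+2})$. Since $m$ is bounded, it follows first that $\|f'\|_{L^2}\lesssim1$.
Since $t_{n+1}/W\to1$ and $\hat m-M\to0$ uniformly, it follows next that
$\int(f'-Mf)^2\le\frac12+o(1)$. An integration by parts turns this into
\begin{equation}
\label{eq:level}
\int_0^\ell\big(f'^2+\cV f^2\big)\,dx\le-\kappa^2+o(1).
\end{equation}

\paragraph{The shape of the polaron.}
The last two estimates nearly saturate Keller's inequality for one bound state \cite{Keller}. We
write this inequality as a sum of squares, using the primitive of $f^2$ as in \cite{BL}. Cut the
ring at a minimum of $f$, where $f^2\le1/\ell$, and let $H$ be the primitive of $f^2$ that runs from
$-\frac12$ to $\frac12$. Expanding the squares gives
\[
\int(f'+2\kappa Hf)^2+\frac1{8\kappa}\int(\cV+4\kappa f^2)^2
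=\int\big(f'^2+\cV f^2\big)+\frac{\kappa^2}3+\frac I{8\kappa}+2\kappa\min f^2 .
\]
By \eqref{eq:level} the right side is at most $o(1)$, so both integrals on the left tend to zero.
Since $(f^2+2\kappa H^2)'=2f(f'+2\kappa Hf)$, we obtain $H'=f^2=2\kappa(\frac14-H^2)+o(1)$
uniformly. Take the origin at a zero of $H$. Then $H\to\frac12\tanh\kappa x$ and
$f^2\to\frac\kappa2\sech^2\kappa x$ locally uniformly, and the cut recedes to infinity. Consequently
$\cV\to-2\kappa^2\sech^2\kappa x$ in $L^2_{\rm loc}$.

Along a subsequence, $M$ converges locally uniformly and weakly in $H^1_{\rm loc}$ to a function
$M_\infty$ with
\[
M_\infty'+M_\infty^2-1=-2\kappa^2\sech^2\kappa x,\qquad
I_\infty:=\int_{\mathbb R}\big[M_\infty'^2+(M_\infty^2-1)^2\big]\le\tfrac{16}3\kappa^3 .
\]
Then $M_\infty=\Phi'/\Phi$, where $\Phi$ is a positive solution of
$\Phi''=(1-2\kappa^2\sech^2\kappa x)\Phi$. Thus
\[
\Phi=c_+e^{x}(1-\kappa\tanh\kappa x)+c_-e^{-x}(1+\kappa\tanh\kappa x),\qquad c_\pm\ge0 .
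\]
Squaring the equation for $M_\infty$ and integrating gives
\[
I_\infty=\tfrac{16}3\kappa^3+2\int_{\mathbb R}M_\infty'(1-M_\infty^2)\,dx .
\]
If both $c_\pm$ were positive, $M_\infty$ would run from $-1$ to $1$ and the last term would be
$\frac83$, which the bound on $I_\infty$ excludes. So one of them vanishes, and
\[
\pm M_\infty(x)=1-\frac{2\kappa^2}{1+\sqrt{1-\kappa^2}\,\cosh2\kappa(x-\bar x)}=M_{\rm P}(x-\bar x)
\]
for some $\bar x$. In this case $I_\infty=\frac{16}3\kappa^3$ exhausts the bound on $I$. As for the
kinks, $M$ is then uniformly close to $\pm1$ outside a large interval about $\bar x$. This proves
(b) and completes the proof of Proposition~\ref{prop:shape}.

\begin{remark}
The functional of \cite{GAS,GKS2} has $-\Tr|T|$ as its electronic part. For odd $L$ and positive
$t$ one has $\det T=2\prod t_n\neq0$, so the number of negative eigenvalues is $(L\pm1)/2$, as for
the uniform ring. That functional is therefore \eqref{eq:E} in the sector $K=1$, $\Pi=0$.
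Proposition~\ref{prop:shape} is uniform in $L$ and passes to the limits taken in \cite{GAS}. The
centre of the kink cannot escape to infinity there, since the limit joins the two dimerized states.
Every kink of the infinite chain obtained in this way thus satisfies, for some $\bar x$,
\[
\sup_{n\in\mathbb Z}\big|t_n-W\mp(-1)^n\delta\tanh(x_n-\bar x)\big|=o(\delta)\qquad(\mu\to\infty).
\]
\end{remark}

\section{Comparison: the lowest sectors}
\label{sec:compare}

The table lists the first cases of the two propositions. The signs in each row are independent.

\begin{center}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llccll@{}}
\toprule
$L$ & $(N_\uparrow-\frac L2,\ N_\downarrow-\frac L2)$ & $K$ & $\Pi$ & $E_*/\Delta$ & limit of the minimizers\\
\midrule
even & $(0,0)$ & $0$ & $0$ & $0$ & dimerized state\\
odd & $(\pm\frac12,\pm\frac12)$ & $1$ & $0$ & $2/\pi$ & one kink\\
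even & $(\pm1,0)$ & $0$ & $1$ & $2\sqrt2/\pi$ & one polaron\\
even & $(\pm1,\pm1)$ & $2$ & $0$ & $4/\pi$ & two separated kinks\\
odd & $(\pm\frac32,\pm\frac12)$ & $1$ & $1$ & $(2+2\sqrt2)/\pi$ & not determined here\\
\bottomrule
\end{tabular}
\end{center}

The second row shows that the neutral and the charged kinks have the same limiting energy and
shape. An electron added to the rigid dimerized ring would cost $\Delta$, and the polaron lowers
this to about $0.90\,\Delta$. Two electrons of opposite spins cost about $1.27\,\Delta$, less than
two polarons, and they form no bipolaron on the scale of the width of a kink. The fourth row also
contains the lowest triplet of the neutral ring, whose energy is asymptotic to $4\Delta/\pi$ instead
of the optical gap $2\Delta$.

\section{Conclusion}
\label{sec:concl}

For large stiffness, the ground states of the Su--Schrieffer--Heeger ring near half filling have the
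energies and the levels predicted by the Takayama--Lin-Liu--Maki model, in every sector of fixed
doping and spin. In the sectors with kinks only, and in the sector with a single polaron, they also
converge uniformly to the continuum profiles. The link between the two models is the sum rule
\eqref{eq:sumrule}. Integrated over $y$, it gives the energy. Taken at one intermediate value of
$y$, it gives the $\phi^4$ bound that fixes the shape.

Some questions remain. When a polaron is accompanied by other defects we obtain the energy, the
levels and the bound \eqref{eq:I}, but not the shape. The continuum model itself has a degenerate
family of solutions in that case \cite{OO,Feinberg}. We have not treated critical points other than
minimizers, nor the uniqueness of a minimizer on the scale of one lattice spacing. The power of
$\mu$ in the error term has not been optimized.

\appendix
\section{Two integrals and an inverse problem}
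\label{app}

\subsection{The potential of \texorpdfstring{$\omega_y$}{the measure}.}
\label{app:pot}
On $[\Delta^2,4W^2]$ put $w=a-2b\cos\phi$, $0\le\phi\le\pi$. Then
$w+y^2=(b/\zeta)(1-2\zeta\cos\phi+\zeta^2)$ and $b/\gamma=\zeta/(1-\zeta^2)$. The left side of
\eqref{eq:pot} equals
\begin{equation}
\label{eq:series}
2\sum_{r\ge1}\frac{\zeta^r\cos r\phi}r-\frac{2\zeta\cos\phi}{1-\zeta^2},
\end{equation}
while the expansion of the Poisson kernel gives
\[
d\omega_y=\frac{4\zeta^2\sin^2\phi}{(1-\zeta^2)(1-2\zeta\cos\phi+\zeta^2)}\,\frac{d\phi}\pi
=\Big[\frac{2\zeta^2+2\zeta\cos\phi}{1-\zeta^2}-2\sum_{r\ge1}\zeta^r\cos r\phi\Big]\frac{d\phi}\pi .
\]
The mass is thus $2\zeta^2/(1-\zeta^2)=2b\zeta/\gamma$. Integrating
$\log|2\cos\phi-2\cos\phi'|=-2\sum_{r\ge1}r^{-1}\cos r\phi\,\cos r\phi'$ against
$d\omega_y(\phi')$ reproduces \eqref{eq:series}. This is \eqref{eq:pot} on the interval.

Outside it, write $w=a-b(\chi+\chi^{-1})$ with $-1<\chi<1$. The Stieltjes transform of the
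semicircle, $\frac1\pi\int\rho(w')(w'-w)^{-1}dw'=2b\chi$, and partial fractions give
\[
\int\frac{d\omega_y(w')}{w-w'}=\frac{2b(\zeta-\chi)}{\gamma(w+y^2)} .
\]
The derivative of the left side of \eqref{eq:pot} is $b(2\zeta-\chi-\chi^{-1})/[\gamma(w+y^2)]$. The
difference of the two is $b(\chi-\chi^{-1})/[\gamma(w+y^2)]=h_y'(w)$. Both sides of \eqref{eq:pot}
are continuous at the ends of the interval, so the identity holds for all $w\ge0$.

\subsection{The function \texorpdfstring{$g$}{g}.}
\label{app:g}
For $0<w<\Delta^2$ we have
\[
\frac{\rho(w)}\gamma=\sqrt{\frac{\Delta^2-w}{\Delta^2+y^2}}\ \Big[1+O\big(\delta^2+\min(1,y^2)\big)\Big],
\qquad
\int_0^\infty\sqrt{\frac{\Delta^2-w}{\Delta^2+y^2}}\,\frac{dy}{w+y^2}=\frac{\arccos(\sqrt w/\Delta)}{\sqrt w}.
\]
Integrating the main term over $\lambda^2<w<\Delta^2$ gives $\pi g(\lambda)$. The relative error
$\delta^2$ contributes $O(\delta^3)$. The other error contributes at most a constant times
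\[
\int_0^{\Delta^2}\sqrt{\Delta^2-w}\,dw\int_0^\infty\frac{\min(1,y^{-2})}{\sqrt{\Delta^2+y^2}}\,dy
\lesssim\delta^3\log\frac1\delta\lesssim\mu\delta^3 .
\]
This is \eqref{eq:g}.

\subsection{Rings with a prescribed discriminant.}
\label{app:inverse}
Let $\cD$ be a real polynomial of degree $L\ge3$ and of the parity of $L$. Suppose that its leading
coefficient is $1/A>0$, that its zeros are real and simple, and that its critical values have
modulus larger than $2$. We show that $\cD$ is the discriminant of a ring with $t_n>0$. This is the
classical construction of \cite{vM,Ferguson}, with data chosen so that the diagonal vanishes.

Let $\mathsf p=A\cD$ and $\mathsf q=\mathsf p'/L$, and let $\mathsf x_1,\dots,\mathsf x_{L-1}$ be
the zeros of $\mathsf q$. The equation $\mathsf r^2+\mathsf p(\mathsf x_j)\mathsf r+A^2=0$ has real
roots. Let $\mathsf r_j$ be the one of larger modulus. Its sign is opposite to that of
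$\mathsf p(\mathsf x_j)$, hence equal to that of $\mathsf q'(\mathsf x_j)$. The weights
$\mathsf r_j/\mathsf q'(\mathsf x_j)$ are therefore positive, and they are invariant under
$\mathsf x_j\mapsto-\mathsf x_j$. Let $t_L^2$ be their sum. Once normalized, they form the spectral
measure at the first site of a Jacobi matrix of size $L-1$. This matrix has zero diagonal, by
symmetry, and positive couplings $t_1,\dots,t_{L-2}$. Define $t_{L-1}>0$ by $\prod_{n=1}^Lt_n=A$.

This Jacobi matrix has the characteristic polynomial $\mathsf q$. Let $\mathsf q_1$ and
$\mathsf q_2$ be the characteristic polynomials obtained on deleting its first and its last site.
By construction $t_L^2\mathsf q_1(\mathsf x_j)=\mathsf r_j$. The Desnanot--Jacobi identity gives
$\mathsf q_1(\mathsf x_j)\mathsf q_2(\mathsf x_j)=(t_1\cdots t_{L-2})^2$, so that
$t_{L-1}^2\mathsf q_2(\mathsf x_j)=A^2/\mathsf r_j$. Expanding the determinant \eqref{eq:disc} along
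the site $L$ shows that $A$ times the discriminant of the ring is
\[
z\,\mathsf q(z)-t_L^2\,\mathsf q_1(z)-t_{L-1}^2\,\mathsf q_2(z).
\]
At $\mathsf x_j$ this polynomial takes the value
$-\mathsf r_j-A^2/\mathsf r_j=\mathsf p(\mathsf x_j)$. It is monic and has the parity of $L$, as
does $\mathsf p$. Their difference has degree at most $L-2$ and has $L-1$ zeros, so it vanishes.

\end{document}
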